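\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The lowest labeling rate for $p$-Laplace learning on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many labels $p$-Laplace learning needs on a random geometric
graph with $n$ vertices and connection radius $\eps$ in dimension $d$. The
lowest labeling rate has been conjectured to be $\eps^p$. For the variational
$p$-Laplacian we prove this for all $p\ne d$, down to the connectivity scale,
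and we identify the continuum limit at the critical rate. For $p=d$ a
logarithmic condition has to be added. For the game-theoretic $p$-Laplacian
with $2<p\le d$, on the torus and for radii at which the operator is pointwise
consistent, the conjecture is false: the exact threshold is
$\eps^p/(n\eps^d)$ if $p<d$ and $|\log\eps|^{d-1}/n$ if $p=d$. The proofs rest
on \emph{a priori} $L^p$ and $L^\infty$ estimates that are uniform in the graph.
\end{abstract}

\maketitle

\section{Introduction}

In semi-supervised learning one observes a large sample
$\Omega_n=\{x_i\}_{i=1}^n$ from a $d$-dimensional domain $\Omega$, while the
values of a label function $g$ are known only on a small subset $\Gamma_n$.
Graph methods join points $x,y$ at distance less than $\eps=\eps_n$ by an edge
of weight $W_{xy}$ and extend $g$ along the edges. The harmonic extension
\cite{ZGL} collapses to a constant with spikes when labels are scarce
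\cite{NSZ}, and two versions of the graph $p$-Laplacian are used in its place.
The \emph{variational} model \cite{ElA,ST} minimizes
\begin{equation}\label{var}
 E_n(u)=\frac1{n^2\eps^p}\sum_{x,y\in\Omega_n}W_{xy}|u(x)-u(y)|^p
 \quad\text{subject to } u=g\text{ on }\Gamma_n .
\end{equation}
The \emph{game-theoretic} model \cite{MOS,Cal} comes from tug-of-war with
noise \cite{PS}. It solves
\begin{equation}\label{game}
 \LL_nv=0\ \text{ in }\Omega_n\setminus\Gamma_n,\qquad v=g\ \text{ on }\Gamma_n,
\end{equation}
where $\LL_n$, defined in \eqref{Ln}, combines the graph Laplacian and the
graph $\infty$-Laplacian. Both models discretize
$\dv(\rho^2|\nabla u|^{p-2}\nabla u)=0$, with $\rho$ the density of the data.

If $p>d$, finitely many labels suffice for \eqref{game} \cite{Cal}, and also
for \eqref{var} when $n\eps^p\to0$ \cite{ST}. For the remaining cases, Calder,
Slep\v cev and Thorpe \cite{CST} proposed to label each data point of a
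subdomain $D$ independently with probability $\beta$, and asked how small
$\beta$ may be. They showed that \eqref{var} degenerates if $\beta\ll\eps^p$.
For $p=2$ they proved well-posedness if $\beta\gg\eps^2$ and, in addition,
$n\eps^{d+2}\gg\log n$ or $n\beta\eps^d\gg\log n$. Their proof uses random
walks. They left open both the case $p\ne2$ and the removal of the additional
conditions. Flores, Calder and Lerman \cite[Remark 2.22]{FCL} obtained
well-posedness of the game-theoretic model when a strip of width $\eps$ is
fully labeled. They posed the problem of finding the lowest labeling rate for
$2\le p\le d$, and conjectured that it is $\eps^p$. See \cite{CD} for a survey
and for further consistency results on \eqref{game}.

We solve this problem for both models, in the labeling scheme just described.
Write $m=n\beta$ and assume $m\to\infty$. The solutions converge to the
weighted $p$-harmonic extension of $g|_D$ if and only if the following holds.
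\begin{center}
\begin{tabular}{lll}
\toprule
 & variational, $p>1$ & game-theoretic, $p>2$\\
\midrule
$p<d$ & $\beta\gg\eps^p$ & $\beta\gg\eps^p/(n\eps^d)$\\
$p=d$ & $\beta\gg\eps^d$ and $m\gg|\log\eps|^{d-1}$ & $m\gg|\log\eps|^{d-1}$\\
$p>d$ & $\beta\gg\eps^p$ & (see \cite{Cal})\\
\bottomrule
\end{tabular}
\end{center}
The first column is Theorem \ref{th:var}. It requires only
$n\eps^d\gg\log n$, so it is new for $p=2$ as well. It comes with an interior
error bound without logarithms (Theorem \ref{th:rate}) and with the limit at
the critical rate (Theorem \ref{th:crit}). The second column is Theorem
\ref{th:game}, and refers to uniform convergence. For $p<d$ this threshold lies
below the conjectured one by a factor of the order of the vertex degree. Here
we work on the torus and assume $n\eps^{(3d+1)/2}\gg\log n$. We do not identify
the limit of \eqref{game} at or below its threshold.

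Our approach comes from the work of Shi and Burger \cite{SB} on the graph
$p$-biharmonic equation. They carry graph functions to the continuum, combine a
Poincar\'e inequality with nonlinear test functions, and iterate. This gives
$L^p$ and $L^\infty$ estimates independent of the graph, and consistency is
needed only on smooth functions. Since no random walk is involved, the method
suits nonlinear equations. We apply it to \eqref{var} with a Poincar\'e
inequality whose constant records the capacity of the labels. Equation
\eqref{game} has no energy, so there we obtain the $L^\infty$ estimates by
applying consistency to barriers that carry a corrector at each label.

Section 2 fixes the assumptions and collects tools. Section 3 treats the
consistency of $\LL_n$ and constructs the correctors. The \emph{a priori}
estimates are in Section 4 and the main theorems in Section 5. We first explain
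the thresholds informally.

\subsection*{The capacity of a label}
Put
\begin{equation}\label{FL}
 \lambda=\frac{d-1}{p-1},\qquad
 F=\Big(\int_\eps^1r^{-\lambda}dr\Big)^{1-p},\qquad
 L=\Big(\frac{\eps^p}{\beta}+\frac1{mF}\Big)^{1/p}.
\end{equation}
The number $F$ is comparable to the $p$-capacity of a ball of radius $\eps$. It
has order $\eps^{d-p}$, $|\log\eps|^{1-d}$ or $1$, according as $p<d$, $p=d$ or
$p>d$. In \eqref{var}, a label can be ignored by making a spike at one vertex,
at cost $1/(n\eps^p)$, or by making a capacitary bump around its neighborhood,
at cost $F$. Ignoring all labels therefore costs about $L^{-p}$, and the first
column of the table says that $L\to0$. In the game, a player within distance
$\eps/2$ of a label can reach it in one move. Each label then acts as a whole
ball, and the second column says that $mF\to\infty$.

This picture is familiar from homogenization in perforated domains \cite{CM}.
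Nonlocal and lattice energies with periodic holes are studied in
\cite{AGL,Fus,BF}, and $L^\infty$ estimates for the continuum $p$-Laplacian
with holes along a sphere in \cite{GNP}. These works do not cover random graphs
or nonvariational schemes.

\section{Preliminaries}

\subsection{Settings}
Let $W_{xy}=\eps^{-d}\eta(|x-y|/\eps)$ and
$\sigma_k=\int_{\mathbb R^d}\eta(|z|)|z_1|^kdz$. The following assumptions are
always in force.
\begin{enumerate}
\item[(A1)] $d\ge2$ and $1<p<\infty$. The set $\Omega$ is the torus
$\mathbb R^d/\mathbb Z^d$ or a bounded connected Lipschitz domain. The set $D$
is open, with $C^2$ boundary and $\overline D\subset\Omega$.
\item[(A2)] $g$ is Lipschitz on $\Omega$ and is not constant on $D$.
\item[(A3)] $\eta:[0,\infty)\to[0,\infty)$ is nonincreasing, positive on
$[0,1)$ and zero on $[1,\infty)$.
\item[(A4)] The $x_i$ are independent, with a positive density
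$\rho\in C(\overline\Omega)$.
\item[(A5)] $\eps=\eps_n\to0$ and $n\eps^d\gg\log n$.
\item[(A6)] Each $x_i\in D$ is put in $\Gamma_n$ independently with probability
$\beta=\beta_n\in(0,1]$, and $m=n\beta\to\infty$.
\end{enumerate}
We call the points of $\Gamma_n$ labels. Let $u_\infty$ be the unique minimizer
of
\[
 E(u)=\sigma_p\int_\Omega|\nabla u|^p\rho^2dx
 \quad\text{among } u\in W^{1,p}(\Omega)\text{ with }u=g\text{ on }D.
\]
It is continuous in $\Omega$ \cite{HKM}, and $E(u_\infty)>0$ by (A2).

With $N(x)=\Omega_n\cap B_\eps(x)$, the game-theoretic operator is
\begin{equation}\label{Ln}
\begin{split}
 \LL_nv(x)={}&\frac{2\sigma_0}{\sigma_2\eps^2}\,
 \frac{\sum_yW_{xy}(v(y)-v(x))}{\sum_yW_{xy}}\\
 &+\frac{p-2}{t_0^2\omega(t_0)\eps^2}
 \Big(\max_{y\in N(x)}+\min_{y\in N(x)}\Big)
 \Big[\omega\Big(\frac{|x-y|}\eps\Big)(v(y)-v(x))\Big].
\end{split}
\end{equation}
Every statement about $\LL_n$ carries two further assumptions.
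\begin{enumerate}
\item[(G1)] $2<p\le d$, $\Omega$ is the torus, $\rho\in C^1$, and
$n\eps^{(3d+1)/2}\gg\log n$.
\item[(G2)] $\omega\in C^2([0,1])$ is nonnegative, and positive on $[0,1/2]$.
Moreover $t_0\in(0,1]$ and $t\omega(t)+c(t-t_0)^2\le t_0\omega(t_0)$ on $[0,1]$
for some $c>0$.
\end{enumerate}
Condition (G2) allows the weighted operator of \cite{Cal} and the unweighted
one, $\omega\equiv1$, $t_0=1$. The operator $\LL_n$ is odd. It is also monotone:
if $v-w$ attains its maximum over $N(x)$ at $x$, then
$\LL_nv(x)\le\LL_nw(x)$.

On a connected graph with $\Gamma_n\ne\emptyset$, problems \eqref{var} and
\eqref{game} have unique solutions $u_n$ and $v_n$, with values in
$[\inf g,\sup g]$. For $u_n$ this follows from convexity and truncation. For
$v_n$ it follows from Perron's method \cite[Section 2]{Cal}.

Randomness enters only through events of probability tending to one, said to
hold \emph{with high probability}. We argue deterministically along an
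arbitrary sequence of configurations in these events, which gives convergence
in probability. Constants $c,C>0$ never depend on $n$, and $n$ is always large.

\subsection{Mathematical tools}
The next lemma follows from \cite{GS15} for $d\ge3$ and from
\cite[Lemma 3.1]{CCS} for $d=2$. On the torus one applies these results to the
unit cube.

\begin{lemma}\label{le:T}
With high probability there are probability densities $\rho_n$ and maps
$T_n:\Omega\to\Omega_n$ pushing $\rho_ndx$ to $\frac1n\sum_i\delta_{x_i}$, such
that $\|\rho_n-\rho\|_\infty+\eps^{-1}\|T_n-Id\|_\infty=o(1)$.
\end{lemma}

In particular the graph is connected, and a cube in $\Omega$ of side
$r\ge c\eps$ contains between $cnr^d$ and $Cnr^d$ vertices. The degrees
$\frac1n\sum_yW_{xy}$ are bounded, and equal $\sigma_0\rho(x)+o(1)$ uniformly
over $x$ with $B_\eps(x)\subset\Omega$. Following \cite{GS16}, we say that
uniformly bounded $f_n:\Omega_n\to\mathbb R$ converge to $f$ in $TL^p$ if
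$f_n\circ T_n\to f$ in $L^p(\Omega)$.

\begin{lemma}[\cite{GS16,ST}]\label{le:G}
If $f_n$ and $E_n(f_n)$ are uniformly bounded, then a subsequence converges in
$TL^p$ to some $f\in W^{1,p}(\Omega)$, and $E(f)\le\liminf E_n(f_n)$ along it.
If $\varphi$ is Lipschitz, then $E_n(\varphi)\to E(\varphi)$.
\end{lemma}

Only Lemma \ref{le:T} is needed for this, so the torus and $d=2$ are included.
Indeed, for each $a>0$ the value $\eta(|T_nx-T_ny|/\eps)$ eventually lies
between $\eta(|x-y|/\eps+a)$ and $\eta((|x-y|/\eps-a)_+)$. One applies the
corresponding results for nonlocal functionals \cite{Pon} and lets $a\to0$.

A dyadic cube is a set $2^{-k}(j+[0,1)^d)$ with $j\in\mathbb Z^d$. Let $h$ be
the power of $2$ in $(\eps/(16\sqrt d),\eps/(8\sqrt d)]$. Dyadic cubes of side
$h$ contained in $\Omega$ are called \emph{cells}.

\begin{lemma}\label{le:lab}
There are $K_0,c>0$ such that each of the following holds with high
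probability. Here $\ell\le r$ are deterministic powers of $2$ tending to zero,
with $m\ell^d\ge K_0$.
\begin{enumerate}
\item[(a)] $\#\Gamma_n\le2m$, and $\frac1m\sum_{x\in\Gamma_n}\delta_x$ is within
$o(1)$ of $\mathbf 1_D\rho\,dx$ in a metric for weak convergence.
\item[(b)] If $mr^d\gg\log(1/r)$, then in every dyadic cube of side $r$ inside
$D$, at least half of the dyadic subcubes of side $\ell$ contain at least
$cm\ell^d$ labels.
\item[(c)] If $\beta\to0$, the fraction of labels among the vertices of a cell
is $o(1)$, uniformly over cells.
\item[(d)] $\sum_Q\#(\Gamma_n\cap Q)^2\le Cm^2\ell^d$, the sum being over
dyadic cubes of side $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of labels in a set $S$ is binomial with mean $m\int_{S\cap D}\rho$.
Chebyshev's inequality gives (a). Chernoff's inequality, (A5) and a union bound
give (c).

For (b), take $c=\frac12\min\rho$ and $N=(r/\ell)^d$. If the claim fails in a
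given cube, some union of $\lceil N/2\rceil$ subcubes has fewer than half its
expected number of labels. This has probability at most
$2^Ne^{-cm\ell^dN/8}\le e^{-cmr^d/16}$ when $K_0$ is large. There are at most
$Cr^{-d}$ cubes.

For (d), the number of pairs of distinct labels in a common cube has mean at
most $Cm^2\ell^d$. Disjoint pairs of sample points are independent, so its
variance is at most $C(m^2\ell^d+m^3\ell^{2d})=o((m^2\ell^d)^2)$. Now use
Chebyshev's inequality and (a).
\end{proof}

For $f:\Omega_n\to\mathbb R$ and $S\subset\Omega$ we write
\begin{gather*}
 e_f(x)=\frac1{n\eps^p}\sum_yW_{xy}|f(x)-f(y)|^p,\\
 E_n(f;S)=\frac1n\sum_{x\in S\cap\Omega_n}e_f(x),\qquad
 \|f\|_S^p=\frac1n\sum_{x\in S\cap\Omega_n}|f(x)|^p .
\end{gather*}
Consider the function equal on each cell to the mean of $f$ over the vertices
of that cell. Let $If(\xi)$ be its average over the cube of side $h$ centered at
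$\xi$. This defines a Lipschitz function near $\overline D$. If $x$ is a vertex
and $|x-\xi|\le\eps/4$, all vertices involved are within $\eps/2$ of $x$.
Jensen's inequality therefore gives
\begin{equation}\label{int}
 |f(x)-If(\xi)|^p+\eps^p|\nabla If(\xi)|^p\le C\eps^pe_f(x).
\end{equation}
Averaging over each cell, we obtain for any union $S$ of cells near
$\overline D$
\begin{equation}\label{int2}
 \int_S|\nabla If|^p\le CE_n(f;S),\qquad
 \|f\|_S^p\le C\int_S|If|^p+C\eps^pE_n(f;S).
\end{equation}

\section{Consistency for the game-theoretic $p$-Laplacian}

For a vector $z$ and a symmetric matrix $X$, let $P_z(X)=\tr X+(p-2)z\cdot Xz$.
Where $\nabla w\ne0$, set
\[
 \LL w=P_{\nabla w/|\nabla w|}(D^2w)+2\nabla\log\rho\cdot\nabla w
 =\rho^{-2}|\nabla w|^{2-p}\dv(\rho^2|\nabla w|^{p-2}\nabla w).
\]
Consistency of $\LL_n$ with $\LL$ is proved in \cite{Cal}. We need a form that
remains useful for functions varying on scales close to $\eps$. In this section
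$\|\cdot\|$ is the supremum over $B_\eps(x)$.

\begin{lemma}\label{le:cons}
There is a constant $Z$ such that, with high probability, for every
$x\in\Omega_n$ and $w\in C^3(\overline{B_\eps(x)})$ there is a vector $z$ with
$|z|\le Z$ and
\begin{equation}\label{Qz}
\begin{split}
 \LL_nw(x)\le \mathcal Q_zw(x):={}&P_z(D^2w(x))+2\nabla\log\rho(x)\cdot\nabla w(x)\\
 &+o(1)|\nabla w(x)|+C\sqrt\eps\,\|D^2w\|+C\eps\|D^3w\|.
\end{split}
\end{equation}
The term $o(1)$ is nonnegative and depends only on $n$. If $\nabla w(x)\ne0$,
then
\begin{equation}\label{dir}
 \Big|z-\frac{\nabla w(x)}{|\nabla w(x)|}\Big|^2
 \le C\eps\Big(1+\frac{\|D^2w\|}{|\nabla w(x)|}\Big).
\end{equation}
\end{lemma}

\begin{proof}
1. By (G1) there is $a=o(\eps)$ with $n\eps^da^{(d+1)/2}\gg\log n$. As $d\ge3$,
also $n\eps^da^2\gg\log n$. By Bernstein's inequality, with high probability
the moments $\frac1n\sum_yW_{xy}((y-x)/\eps)^\alpha$, $|\alpha|\le2$, are within
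$a$ of $\int\eta(|\zeta|)\zeta^\alpha\rho(x+\eps\zeta)d\zeta$ at all vertices.
Taylor's formula then shows that the first term of \eqref{Ln} is
$\Delta w+2\nabla\log\rho\cdot\nabla w$, up to the errors in \eqref{Qz}.

2. For $|\zeta|\le1$ and $|e|=1$, consider
\[
 S=\{\zeta':|\zeta'|<1,\ |\zeta'-\zeta|\le3\sqrt a,\ e\cdot(\zeta'-\zeta)\le2a\}.
\]
It contains $(1-2a)\zeta+\theta$ whenever $|\theta|\le\sqrt a$,
$|\theta\cdot\zeta|\le a/2$ and $\theta\cdot e\le0$. Hence
$|S|\ge ca^{(d+1)/2}$. The sets $x+\eps S$ are intersections of two balls and a
half-space, and these form a class of finite VC dimension. With high
probability, every set in such a class with probability at least $C\log n/n$
contains a sample point \cite{HW}. So each $x+\eps S$ contains a vertex.

3. Write $\nabla w(x)=te$ with $t\ge0$ and $|e|=1$. Put $X=D^2w(x)$ and
$\phi(\zeta)=\omega(|\zeta|)\,e\cdot\zeta$. Then
\[
 \omega(|\zeta|)(w(x+\eps\zeta)-w(x))
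 =\eps t\phi(\zeta)+\tfrac12\eps^2\omega(|\zeta|)\zeta\cdot X\zeta
 +O(\eps^3\|D^3w\|).
\]
The function $\phi$ is odd and $C^{1,1}$ on the unit ball. Let $x+\eps\zeta$
realize the maximum in \eqref{Ln}. Step 2, used at $-\zeta$ in the direction of
$\nabla\phi(-\zeta)$, gives a vertex $x+\eps\zeta'$ with
$|\zeta'+\zeta|\le3\sqrt a$ and $\phi(\zeta')\le-\phi(\zeta)+Ca$. Bounding the
minimum by the value at this vertex proves \eqref{Qz} with
$z=(\omega(|\zeta|)/\omega(t_0))^{1/2}\zeta/t_0$.

Step 2 at $t_0e$ similarly gives a vertex where $\phi\ge t_0\omega(t_0)-Ca$. By
(G2) and the maximality of $\zeta$,
\[
 c|\zeta-t_0e|^2\le t_0\omega(t_0)-\phi(\zeta)\le Ca+C\eps\|D^2w\|/t .
\]
Since $|z-e|\le C|\zeta-t_0e|$, this proves \eqref{dir}.
\end{proof}

Note that $\mathcal Q_z$ is subadditive. We now perturb a smooth function by a
corrector at each label, in the spirit of \cite{CM,Ev}. Each corrector is a
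modified fundamental solution of the operator linearized at the label.

Fix $\gamma\in(\frac d{d+p-2},1)$, $\nu=\frac{1-\gamma}{2d}$ and an integer
$k_0>1/\nu$. Let
\begin{equation}\label{ell}
 \ell\to0,\qquad \eps\ll\ell^{d/(d-1)},\qquad
 R=\ell\log(1/\ell),\qquad J=(R/\ell)^d .
\end{equation}
A finite set $Y$ is \emph{sparse} if it has at most $k_0$ points in every ball
of radius $\ell^{1+\nu}$ and at most $CJ$ points in every ball of radius $2R$.
Let $U$ be a fixed function, smooth near a closed ball or annulus $O$. Let
$Y\subset O$ be sparse, with $|\nabla U|\ge\ell^\gamma$ on $Y$. Given constants
$B,\delta>0$, put $A=B\ell^d$ and, for $y\in Y$,
\begin{gather*}
 t_y=|\nabla U(y)|,\qquad e_y=\nabla U(y)/t_y,\qquad
 s_y=(A/(\delta t_y))^{1/(d-1)},\\
 r_y(x)^2=|x-y|^2-\tfrac{p-2}{p-1}\big((x-y)\cdot e_y\big)^2 .
\end{gather*}
Thus $|x-y|/\sqrt p\le r_y(x)\le|x-y|$.

Fix smooth $k_\pm\ge0$ on $[0,\infty)$ with $k_\pm(r)=2\mp r^{-1/4}$ for
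$r\ge1$. We require $k_-=0$ and $k_+(r)=r^d$ near $0$, and $k_+'>0$ on
$(0,\infty)$. Fix a smooth $\chi$ equal to $1$ on $[0,\frac1{8p}]$ and to $0$
on $[\frac1{\sqrt p},\infty)$, with $\chi'<0$ in between. For either sign define
\[
 \psi_y(x)=\pm A\int_{r_y(x)}^\infty r^{1-d}k_\pm(r/s_y)\chi(r/R)\,dr,\qquad
 \Psi^\pm=\sum_{y\in Y}\psi_y .
\]
Each $\psi_y$ is smooth and vanishes outside $B_R(y)$. Finally, let
\[
 N^+(x)=\#(Y\cap B_R(x)),\qquad
 N^-(x)=\#\Big\{y\in Y:\frac R{4\sqrt p}\le|x-y|\le\frac R{2\sqrt p}\Big\}.
\]

\begin{lemma}\label{le:cor}
There are $\delta,c_1,c_\pm>0$, depending only on $p$ and $d$, with the
following property. Let $x\in O$ and $\nabla U(x)=te$, where $|e|=1$ and
$t\ge\ell^\gamma$. Put
\[
 s=(A/(\delta t))^{1/(d-1)},\quad \bar r=s+\min\{\dist(x,Y),\ell\},\quad
 \vartheta=s/\bar r,\quad H=A\bar r^{-d}.
\]
Then $w=U+\Psi^\pm$ satisfies the following, uniformly in $x$.
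\begin{enumerate}
\item[(a)] $\Psi^\pm(x)=o(1)$, $|\nabla\Psi^\pm(x)|\le c_1\vartheta t/8\le t$,
and $\|D^jw\|\le CH\vartheta^{-1/8}\bar r^{2-j}$ for $j=2,3$.
\item[(b)] Let $|z-e|\le c_1\vartheta$. For the minus sign, assume also that
$|x-y|\ge\sqrt p\,s_y$ for all $y\in Y$. Then
\[
 \mathcal Q_zw(x)\le\LL U(x)\pm c_\pm BN^\pm(x)/J-c_1H\vartheta^{1/4}+o(1).
\]
\item[(c)] If $x$ is a vertex, the vector $z$ that Lemma \ref{le:cons} assigns
to $w$ satisfies $|z-e|\le c_1\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $c_0,C_0$ denote constants depending only on $p$ and $d$.

1. We first compare the scales. We have $\eps\ll s\le\ell^{1+2\nu}$,
$\vartheta\ge s/(2\ell)$, $H\ge2^{-d}B$, and
\begin{equation}\label{Hr}
 H\bar r=\delta t\vartheta^{d-1}\le\delta t\vartheta^2 .
\end{equation}
From $\ell/t=(\delta/B)(s/\ell)^{d-1}$ and $d\ge3$ we get $R/t=o(\vartheta)$.
Hence $|e_y-e|=o(\vartheta)$ and $s_y/s=1+o(1)$ for $y\in Y\cap B_{2R}(x)$. By
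\eqref{Hr}, $\eps\ll s$ and $H/t\ge c$,
\begin{equation}\label{small}
 \eps/\bar r=o(\vartheta),\qquad
 \eps+\eps H\vartheta^{-1/8}/t=o(\vartheta^2).
\end{equation}
If $\bar r\ge\ell^{1+\nu}$ then $\vartheta\le\ell^\nu$, and otherwise
$H\ge B\ell^{-d\nu}$. In both cases
\begin{equation}\label{abs}
 \vartheta\le o(1)\,(1+H\vartheta^{1/4}).
\end{equation}

2. By scaling, $|D^j\psi_y|\le C_0A(s_y+|\cdot-y|)^{2-d-j}$ for $0\le j\le3$.
In particular $|\Psi^\pm(x)|\le CJs=o(1)$. At most $k_0$ points of $Y$ are
within $\ell^{1+\nu}$ of $x$, and they satisfy $s+|x-y|\ge\bar r$. The other
points satisfy $s+|x-y|\ge M:=\max\{\bar r,\ell^{1+\nu}\}$, and at most
$CJ\le(M/s)^{1/8}$ of them lie in $B_{2R}(x)$. Therefore
\begin{equation}\label{sum}
 \sum_{y\in Y}\|D^j\psi_y\|\le C_0H\vartheta^{-1/8}\bar r^{2-j},\qquad j=1,2,3 .
\end{equation}
By \eqref{Hr}, $|\nabla\Psi^\pm(x)|\le C_0\delta t\vartheta$. Once
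$c_1\le1$ is chosen in step 3, we take $\delta=c_1/(8C_0)$. This gives (a). Then
(c) follows from (a), \eqref{dir} and \eqref{small}.

3. A linear change of variables turns $P_{e_y}(D^2\cdot)$ into the Laplacian
and $r_y$ into the radial variable. Thus, with $r=r_y(x)$,
\[
 P_{e_y}(D^2\psi_y)=\mp\frac{Ar^{1-d}}{s_y}k_\pm'(r/s_y)\chi(r/R)
 \pm\frac{Ar^{1-d}}Rk_\pm(r/s_y)|\chi'(r/R)| .
\]
The second terms sum to at most $\pm c_\pm AR^{-d}N^\pm(x)$, and
$AR^{-d}=B/J$. Under the hypothesis of (b), all the first terms are nonpositive.
If $\dist(x,Y)\le\ell$, the first term of the nearest point is at most
$-c_0H\vartheta^{1/4}$. If $\dist(x,Y)>\ell$, then $H\vartheta^{1/4}=o(1)$. So
\[
 \sum_yP_{e_y}(D^2\psi_y)\le\pm c_\pm BN^\pm(x)/J-c_0H\vartheta^{1/4}+o(1).
\]
By \eqref{sum}, replacing each $e_y$ by $z$ costs at most
$(C_0c_1+o(1))H\vartheta^{7/8}$. By \eqref{small} and \eqref{sum}, the other
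terms of $\mathcal Q_z\Psi^\pm$ are at most $C\vartheta+o(1)H\vartheta^{7/8}$.
Also $\mathcal Q_zU\le\LL U+C\vartheta+o(1)$. We choose $c_1$ with
$(C_0+2)c_1\le c_0$ and absorb $C\vartheta$ by \eqref{abs}. This proves (b).
\end{proof}

\section{\emph{A priori} estimates on sparsely labeled graphs}

We begin with a Poincar\'e inequality for functions vanishing on the labels.
Until Theorem \ref{th:crit} has been proved, $\ell$ denotes the smallest power
of $2$ with $\ell\ge h$ and $m\ell^d\ge K_0$. We write $(If)_Q$ for the mean of
$If$ over $Q$.

\begin{lemma}\label{le:P}
Let $\Lambda=\eps^p+1/(mF)$. For every $f:\Omega_n\to\mathbb R$, every dyadic
cube $Q$ of side $\ell$ meeting $D$, and every vertex $x\in Q$,
\begin{equation}\label{trace}
 |f(x)-(If)_Q|^p\le C\eps^pe_f(x)+C\Lambda\ell^{-d}E_n(f;Q).
\end{equation}
If $L\to0$, then with high probability every $f$ vanishing on $\Gamma_n$
satisfies
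\begin{equation}\label{poin}
 \|f\|_{D_L}^p\le CL^pE_n(f),\qquad
 D_L=\{x\in D:\dist(x,\partial D)>2\sqrt d\,L\}.
\end{equation}
\end{lemma}

\begin{proof}
1. For $\xi\in Q$, the potential estimate \cite[Lemma 7.16]{GT} reads
\[
 |If(\xi)-(If)_Q|\le C\int_Q|\xi-\xi'|^{1-d}|\nabla If(\xi')|\,d\xi' .
\]
Average over $\xi$ in the cell of $x$. The kernel becomes at most
$C(h+|x-\xi'|)^{1-d}$. H\"older's inequality, \eqref{int} and \eqref{int2} give
\[
 |f(x)-(If)_Q|^p\le C\eps^pe_f(x)
 +C\Big(\int_h^{2\ell}r^{-\lambda}dr\Big)^{p-1}E_n(f;Q).
\]
If $\ell=h$, the last coefficient is at most $C\eps^p\ell^{-d}$. Otherwise
$m\ell^d\le2^dK_0$, and the coefficient is at most $C/F\le C\ell^{-d}/(mF)$.
This proves \eqref{trace}.

2. Let $r\in[L,2L)$ be a power of $2$. If $p\le d$, then
$mL^d\ge n\eps^d\beta^{1-d/p}\gg\log n$. If $p>d$, then $mL^d\ge cL^{d-p}$.
Since $L\ge\eps$, in both cases $mr^d\gg\log(1/r)$ and $\ell\le r$.

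Fix a dyadic cube $Q'\subset D$ of side $r$. Let $S$ be the union of its
subcubes $Q$ of side $\ell$ with at least $cm\ell^d$ labels. By Lemma
\ref{le:lab}(b), $|S|\ge|Q'|/2$. Averaging \eqref{trace} over the labels in
such a $Q$ gives
\[
 \ell^d|(If)_Q|^p\le C(n\eps^p/m+\Lambda)E_n(f;Q)\le CL^pE_n(f;Q).
\]
The classical Poincar\'e inequality on each $Q$ now yields
$\int_S|If|^p\le CL^pE_n(f;Q')$. On $Q'$ it yields
\[
 \int_{Q'}|If|^p\le C\int_S|If|^p+CL^p\int_{Q'}|\nabla If|^p\le CL^pE_n(f;Q').
\]
Use \eqref{int2} and sum over the cubes $Q'$, which cover $D_L$.
\end{proof}

The next lemma passes from $L^p$ to $L^\infty$. It is De Giorgi's iteration in
the nonlocal form of \cite{DKP}, stopped at the scale $\eps$. Write
$\langle s\rangle=|s|^{p-2}s$. The minimizer of \eqref{var} satisfies
\begin{equation}\label{EL}
 \sum_yW_{xy}\langle u_n(x)-u_n(y)\rangle=0,\qquad x\in\Omega_n\setminus\Gamma_n .
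\end{equation}
For real $a,b,\theta$ and $\zeta,\zeta'\ge0$ we shall use
\begin{equation}\label{alg}
\begin{split}
 \langle a-b+\theta\rangle(\zeta^pa-\zeta'^pb)\ge{}&c|\zeta a-\zeta'b|^p
 -C(|a|+|b|)^p|\zeta-\zeta'|^p\\
 &-C(\zeta+\zeta')^p|\theta|^p .
\end{split}
\end{equation}
To check it, assume by symmetry that $\zeta\ge\zeta'$, and let $s=a-b+\theta$.
The left side equals
$\zeta^p|s|^p-\zeta^p\langle s\rangle\theta+(\zeta^p-\zeta'^p)\langle s\rangle b$.
Apply Young's inequality to the last two terms, and note that
$|\zeta a-\zeta'b|\le\zeta|s|+\zeta|\theta|+|b||\zeta-\zeta'|$.

\begin{lemma}\label{le:DG}
Let $\eps\le r\le1/10$ and $B_{5r}=B_{5r}(x_0)\subset\Omega$. If $k\ge g$ on
$\Gamma_n\cap B_{3r}$, then
\[
 \max_{\Omega_n\cap B_r}(u_n-k)_+\le Cr^{-d/p}\|(u_n-k)_+\|_{B_{3r}} .
\]
\end{lemma}

\begin{proof}
1. Let $f=(u_n-k')_+$ with $k'\ge k$. Then
$\sum_yW_{xy}\langle f(x)-f(y)\rangle\le0$ at every vertex $x\in B_{3r}$. This
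is clear if $f(x)=0$. Otherwise $x$ is unlabeled, and it follows from
\eqref{EL}. For $a,b\ge0$ we have
$\langle a-b\rangle\ge2^{1-p}a^{p-1}-2b^{p-1}$. Together with Jensen's
inequality this gives
\begin{equation}\label{mean}
 f(x)^p\le C\eps^{-d}\|f\|_{B_\eps(x)}^p,\qquad x\in\Omega_n\cap B_{3r}.
\end{equation}

2. Let $r\le r'<r''\le3r$ with $r''-r'\ge8\eps$. Take a cutoff $\zeta$ equal to
$1$ on $B_{r'+2\eps}$ and to $0$ off $B_{r''-\eps}$, with
$\Lip(\zeta)\le2/(r''-r')$. Test the inequality of step 1 with $\zeta^pf$ and
symmetrize. By \eqref{alg} with $\theta=0$,
\[
 E_n(\zeta f)\le C(r''-r')^{-p}\|f\|_{B_{r''}}^p .
\]
For a cell $q$, let $M(q)^p$ be the mean of $(\zeta f)^p$ over its vertices. For
adjacent cells $q\sim q'$, Minkowski's inequality gives
$h^{d-p}|M(q)-M(q')|^p\le CE_n(\zeta f;q)$. Put $d'=d/(d-1)$. The $\ell^1$
Sobolev inequality on $\mathbb Z^d$ and H\"older's inequality give
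\begin{align*}
 \Big(\sum_qh^dM(q)^{pd'}\Big)^{1/d'}
 &\le C\sum_{q\sim q'}h^{d-1}|M(q)^p-M(q')^p|\\
 &\le C\|\zeta f\|_\Omega^{p-1}E_n(\zeta f)^{1/p}.
\end{align*}
For $x\in B_{r'}$, \eqref{mean} bounds $f(x)$ by $C\max M(q)$ over the cells
meeting $B_\eps(x)$. Hence
\begin{equation}\label{RH}
 \frac1n\sum_{x\in\Omega_n\cap B_{r'}}f(x)^{pd'}
 \le C\Big(\frac{\|f\|^p_{B_{r''}}}{r''-r'}\Big)^{d'} .
\end{equation}

3. For $K>0$ put
\[
 r_j=(2+2^{-j})r,\quad f_j=(u_n-k-(1-2^{-j})K)_+,\quad
 a_j=K^{-p}r^{-d}\|f_j\|_{B_{r_j}}^p .
\]
We have $f_{j+1}^p\le(2^{j+1}/K)^{p(d'-1)}f_j^{pd'}$. So \eqref{RH} gives
$a_{j+1}\le Cb^ja_j^{d'}$, with $b=b(p,d)>1$, as long as $2^{-j}r\ge16\eps$.
Let $b_1=\max\{2^d,b^{d-1}\}$. Choose $K$ so that $a_0$ equals a constant in
$(0,1]$ with $Cb_1a_0^{d'-1}\le1$; if this is impossible, $f_0$ vanishes on
$B_{3r}$ and we are done. By induction $a_j\le b_1^{-j}a_0$, up to and including
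the first $j$ with $2^{-j}r<16\eps$. For that $j$ we have
$a_j\le(16\eps/r)^d$, and \eqref{mean} gives $f_j\le CK$ on $B_r$. Thus
$u_n-k\le CK$ on $B_r$.
\end{proof}

\begin{theorem}\label{th:rate}
If $L\to0$, then with high probability
\[
 |u_n(x)-g(x)|\le C\Lip(g)\big(L+e^{-c\dist(x,\partial D)/L}\big)
 \quad\text{for all }x\in\Omega_n\cap D .
\]
For $p<d$ one has $L\le C\eps\beta^{-1/p}$.
\end{theorem}

\begin{proof}
Assume $\Lip(g)=1$, so that $f=u_n-g$ is bounded by $C$. Fix
$x_0\in\Omega_n\cap D$ and let $\zeta(x)=e^{-a|x-x_0|/L}$ with $0<a\le1$. On
every edge, $|\zeta(x)-\zeta(y)|\le Ca(\eps/L)\min\{\zeta(x),\zeta(y)\}$. Test
\eqref{EL} with $\zeta^pf$, which vanishes on $\Gamma_n$. Using \eqref{alg} with
$\theta=g(x)-g(y)$, we find
\[
 E_n(\zeta f)\le C(a/L)^p\|\zeta f\|_\Omega^p+C(L/a)^d .
\]
Apply \eqref{poin} to $\zeta f$ and fix $a$ small. The part of the right side
over $D_L$ is absorbed, and
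\[
 \|\zeta f\|_\Omega^p\le CL^{p+d}+C\|\zeta f\|_{\Omega\setminus D_L}^p
 \le CL^d\big(L^p+e^{-c\dist(x_0,\partial D)/L}\big).
\]
Lemma \ref{le:DG} with $r=L$ and $k=g(x_0)+3L$ gives the upper bound for
$f(x_0)$. Replacing $g$ by $-g$ gives the lower bound. Finally, for $p<d$ we
have $1/F\le C\eps^{p-d}\le Cn\eps^p$.
\end{proof}

For \eqref{game}, the basic estimate bounds from below the influence of one
label. Its radial barrier is of the type used in \cite{Cal} for $p>d$.

\begin{lemma}\label{le:one}
There are $c,C,r_0>0$ such that the following holds with high probability. Let
$y\in\Gamma_n$, $C\eps\le r\le r_0$ and $M=\max_{\Omega_n\cap B_{3r}(y)}v_n$.
Then
\[
 M-v_n(x)\ge cF^{1/(p-1)}r^{1-\lambda}\Big(M-\sup_{B_{3r}(y)}g\Big),
 \qquad x\in\Omega_n\cap B_r(y).
\]
\end{lemma}

\begin{proof}
We may assume $a:=M-\sup_{B_{3r}(y)}g>0$. In $B_{3r}(y)$ the function $f=M-v_n$
is nonnegative, and $f\ge a$ at labels. Let $x\in B_{2r}(y)$ be an unlabeled
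vertex. Every difference in the equation $\LL_nf(x)=0$ is at least $-f(x)$.
Since $p>2$, the maximum in \eqref{Ln} is then at most $Cf(x)$. Thus
$f(x')\le Cf(x)$ whenever $|x'-x|\le\eps/2$. Any vertex of $B_{C_1\eps}(y)$ is
joined to $y$ by a bounded number of such steps. So $f\ge c_2a$ there, with
$c_2=c_2(C_1)\le1$.

Put $\tau=c_2aF^{1/(p-1)}/4$ and
\[
 \varphi(x)=\tau\int_{\max\{|x-y|,\eps\}}^{2r}t^{-\lambda}
 \big(3+(\eps/t)^{1/4}-(t/r)^{1/4}\big)dt .
\]
Then $\varphi\le c_2a$, and $\varphi\le0$ on $B_{3r}(y)\setminus B_{2r}(y)$.
For a radial function $\phi(t)$ and the radial unit vector $e$, we have
$P_e(D^2\phi)=(p-1)t^{-\lambda}(t^\lambda\phi')'$. Lemma \ref{le:cons} therefore
gives, at vertices with $t=|x-y|\in[C_1\eps,2r]$,
\[
 \LL_n(-\varphi)\le\frac\tau{t^{\lambda+1}}
 \Big[-\frac{p-1}4\Big(\big(\tfrac\eps t\big)^{1/4}+\big(\tfrac tr\big)^{1/4}\Big)
 +C\big(\tfrac\eps t\big)^{1/2}+Ct\Big].
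\]
This is negative if $C_1$ is large and $r_0$ is small. A positive maximum of
$\varphi-f=v_n+\varphi-M$ over $\Omega_n\cap B_{3r}(y)$ would be attained at an
unlabeled vertex of this annulus, contradicting monotonicity. Hence
$f\ge\varphi\ge c\tau r^{1-\lambda}$ on $B_r(y)$.
\end{proof}

\section{Discrete to continuum convergence}

We treat the variational model first.

\begin{theorem}\label{th:var}
The minimizers $u_n$ converge to $u_\infty$ in $TL^p$, in probability, if and
only if $L\to0$. In that case $\max_{\Omega_n\cap S}|u_n-u_\infty|\to0$ in
probability for every compact $S\subset\Omega$. If $L\to\infty$, the distance
in $L^p$ from $u_n\circ T_n$ to the constants tends to zero in probability.
\end{theorem}

\begin{proof}
We have $E_n(u_n)\le E_n(g)\le C$. By Lemma \ref{le:G}, every subsequence has a
further subsequence converging to some $u$, with $E(u)\le\liminf E_n(u_n)$.
Since $\partial D$ is $C^2$, $u_\infty$ is a $W^{1,p}$ limit of Lipschitz
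functions $\varphi$ with $\varphi=g$ on $D$ and $|\varphi|\le\sup|g|$.

1. Let $L\to0$. Theorem \ref{th:rate} gives $u=g$ on $D$. For $\varphi$ as
above, $E(u)\le\lim E_n(\varphi)=E(\varphi)$. So $u=u_\infty$, and the whole
sequence converges. Now apply Lemma \ref{le:DG} on a small fixed ball, with
$k=\sup_{B_{3r}}u_\infty$. Its right side tends to zero, so
$\limsup_n\max_{B_r}u_n\le\sup_{B_{3r}}u_\infty$. The same holds for $-u_n$.
Continuity of $u_\infty$ and a finite covering give uniform convergence on $S$.

2. Suppose that $L^{-p}\le K$ along a subsequence, that is,
$m\le K(n\eps^p+1/F)$. We claim that there is $\psi_n:\Omega_n\to[0,1]$, equal
to $1$ on $\Gamma_n$ and nonzero at $o(n)$ vertices, with $E_n(\psi_n)\le CK$.

If $n\eps^p\ge1/F$, take $\psi_n=\mathbf 1_{\Gamma_n}$, as in \cite{CST}. Then
$E_n(\psi_n)\le Cm/(n\eps^p)\le CK$ and $\beta\le2K\eps^p$. The opposite case can
occur for large $n$ only if $p=d$, because of (A5) and $m\to\infty$. There we
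take $\psi_n=\max_{y\in\Gamma_n}\phi(|\cdot-y|)$, where $\phi(t)$ is
$\log(\sqrt\eps/t)/\log(1/\sqrt\eps)$ truncated to $[0,1]$. Each function
$\phi(|\cdot-y|)$ has energy at most
\[
 C|\log\eps|^{-d}\int_{|x|\le2\sqrt\eps}(\eps+|x|)^{-d}dx\le CF .
\]
So $E_n(\psi_n)\le CmF\le CK$. The support of $\psi_n$ has at most
$Cnm\eps^{d/2}=o(n)$ vertices. This proves the claim.

3. For $0<t\le1$, the function $(1-t+t\psi_n)\varphi$ is admissible in
\eqref{var}. On edges where $\psi_n$ vanishes at both ends, it equals
$(1-t)\varphi$. On the other edges its increment is at most
$\eps\Lip(\varphi)+Ct|\psi_n(x)-\psi_n(y)|$. Letting $n\to\infty$ and then
$\varphi\to u_\infty$, we obtain
\[
 E(u)\le(1-t)^pE(u_\infty)+CKt^p .
\]
For small $t$ this is less than $E(u_\infty)$, since $p>1$. Hence $u_\infty$ is
not a limit point along this subsequence. If $L\to\infty$, take $t=1$ and let
$K\to0$ to get $E(u)=0$.
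\end{proof}

At the critical rate, the constraints turn into a fidelity term.

\begin{theorem}\label{th:crit}
Let $\beta/\eps^p\to\kappa\in(0,\infty)$. If $p=d\ge3$, assume also that
$n\eps^d\gg|\log\eps|^{d-1}$. Then $u_n$ converges in $TL^p$, in probability,
to the unique minimizer in $W^{1,p}(\Omega)$ of
\[
 E^\kappa(u)=\sigma_p\int_\Omega|\nabla u|^p\rho^2dx
 +2\kappa\sigma_0\int_D|u-g|^p\rho^2dx .
\]
\end{theorem}

\begin{proof}
The hypotheses give $\beta\to0$ and $mF\to\infty$. So $\Lambda\to0$ in
\eqref{trace}.

1. Let $\varphi$ be any Lipschitz function, and change it to $g$ on $\Gamma_n$.
Edges between two labels contribute $O(\beta)$ to the energy. Edges with exactly
one label contribute at most
\[
 \frac{2\beta}{\eps^p}\cdot\frac1m\sum_{x\in\Gamma_n}
 \big(\sigma_0\rho(x)|g(x)-\varphi(x)|^p+o(1)\big).
\]
Lemmas \ref{le:G} and \ref{le:lab}(a) give
$\limsup E_n(u_n)\le E^\kappa(\varphi)$. By density,
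$\limsup E_n(u_n)\le\min E^\kappa$. It remains to prove
$\liminf E_n(u_n)\ge E^\kappa(u)$ along any subsequence with $u_n\to u$.

2. Let $E_n^0(S)$ be the part of $E_n(u_n;S)$ coming from pairs of unlabeled
vertices. Define $f=f_n$ by $f=u_n$ off $\Gamma_n$. At a label, let $f$ be the
mean of $u_n$ over the unlabeled vertices of its cell. Then $f_n\to u$ in
$TL^p$.

Let $q,q'$ be equal or adjacent cells. By Lemma \ref{le:lab}(c), the mean of
$|u_n(y)-u_n(y')|^p$ over unlabeled $y\in q$, $y'\in q'$ is at most
$C\eps^{p-d}E_n^0(q)$. The cell of a label $x$ is joined to each cell meeting
$B_\eps(x)$ by a chain of boundedly many cells. Hence
$e_f(x)\le C\eps^{-d}E_n^0(B_{3\eps}(x))$. A ball of radius $3\eps$ contains
$o(n\eps^d)$ labels, so
\begin{equation}\label{neg}
 E_n(f;\Gamma_n)=o(1).
\end{equation}
Since $E_n(f)\le E_n^0(\Omega)+2E_n(f;\Gamma_n)$, Lemma \ref{le:G} gives
$\liminf E_n^0(\Omega)\ge E(u)$.

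3. For $x\in\Gamma_n$, let $b_x$ be the mean of $u_n$ over the unlabeled
vertices $y$, with weights $W_{xy}$. By Jensen's inequality and Lemma
\ref{le:lab}(c),
\begin{equation}\label{split}
 E_n(u_n)\ge E_n^0(\Omega)
 +\frac{2\kappa\sigma_0}m\sum_{x\in\Gamma_n}\rho(x)|g(x)-b_x|^p-o(1).
\end{equation}
Also $|b_x-f(x)|^p\le C\eps^pe_f(x)$, and
$\frac1m\sum_{\Gamma_n}\eps^pe_f(x)\to0$ by \eqref{neg}.

Let $\varphi$ be Lipschitz with $|\varphi|\le\sup|g|$. For dyadic cubes $Q$ of
side $\ell$ meeting $D$, put
\[
 a_Q=\min\big\{1,\ (\Lambda\ell^{-d}E_n(f;Q))^{1/p}+|(If-\varphi)_Q|\big\}.
\]
By \eqref{int}, $If_n\to u$ in $L^p$ near $\overline D$. As $\Lambda\to0$, it
follows that $\sum_Q\ell^da_Q\le\|u-\varphi\|_{L^1}+o(1)$. All the functions
involved are uniformly bounded. So \eqref{trace}, the Cauchy--Schwarz inequality
and Lemma \ref{le:lab}(d) yield
\[
 \frac1m\sum_{x\in\Gamma_n}|b_x-\varphi(x)|
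 \le\frac Cm\sum_Q\#(\Gamma_n\cap Q)\,a_Q+o(1)
 \le C\|u-\varphi\|_{L^1}^{1/2}+o(1).
\]
Replace $b_x$ by $\varphi(x)$ in \eqref{split}, use Lemma \ref{le:lab}(a), and
let $\varphi\to u$ in $L^1$. This gives the required lower bound.
\end{proof}

We now come to the game-theoretic model.

\begin{theorem}\label{th:game}
Assume (G1) and (G2), and let $v_n$ solve \eqref{game}.
\begin{enumerate}
\item[(i)] If $mF\to\infty$, then $\max_{\Omega_n}|v_n-u_\infty|\to0$ in
probability.
\item[(ii)] Suppose that $mF$ is bounded along a subsequence. Then for every
nonconstant $u\in C(\Omega)$ there is $c>0$ such that
$\max_{\Omega_n}|v_n-u|\ge c$ with high probability along it.
\end{enumerate}
\end{theorem}

In both parts we use a fixed $N\ge1$ so large that
\begin{equation}\label{hopf}
 \LL\big(-|x-x_0|^{-N}\big)<0\quad\text{for }0<|x-x_0|\le1/4 .
\end{equation}
Such an $N$ exists because the left side equals
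$N|x-x_0|^{-N-2}[-(p-1)(N+1)+O(1)]$.

\begin{proof}[Proof of (i)]
Let $\bar v(x)=\limsup_{n\to\infty,\ \Omega_n\ni x'\to x}v_n(x')$. This function
is upper semicontinuous. As $\LL_n$ is odd, it suffices to prove
$\bar v\le u_\infty$.

1. Choose $\ell$, a power of $2$, with
\[
 \ell^d=o(F),\qquad m\ell^d\to\infty,\qquad \ell^d\ge F/\log(1/F).
\]
Then \eqref{ell} holds. Lemma \ref{le:lab}(b) applies to cubes whose side is a
small multiple of $R$. Put $r_*=\ell^\gamma$, so that $R\ll r_*$.

Fix $x_0\in D$ and $a<1/8$ with $B_{3a}(x_0)\subset D$. Let $U=b|x-x_0|^2$,
where $ba^2/4>1+\osc g$. Let $Y$ be a maximal $\ell$-separated subset of the
labels in $B_{2a}(x_0)\setminus B_{r_*}(x_0)$. It is sparse, and each of these
labels lies within $\ell$ of $Y$. Lemma \ref{le:lab}(b) thus gives
$N^-(x)\ge cJ$ for $2r_*\le|x-x_0|\le a$. Since $\LL U$ is bounded, we can fix
$B$ so large that, by Lemmas \ref{le:cons} and \ref{le:cor}, $w=U+\Psi^-$
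satisfies
\begin{equation}\label{super}
 \LL_nw(x)<0\quad\text{if }2r_*\le|x-x_0|\le a
 \text{ and }|x-y|\ge\sqrt p\,s_y\text{ for all }y\in Y .
\end{equation}
The function $\Psi^-$ vanishes on $B_{r_*/2}(x_0)$. So Lemma \ref{le:cor}(a)
gives $w=U+o(1)$ and $|\nabla w|\le2|\nabla U|$ throughout $B_a(x_0)$.

2. Let $x^*$ maximize $v_n-w$ over $\Omega_n\cap B_a(x_0)$. By the choice of
$b$, it lies in $B_{a/2}(x_0)$. We claim that
\begin{equation}\label{touch}
 v_n(x^*)\le g(x^*)+o(1).
\end{equation}
This is clear if $x^*$ is a label. Otherwise $\LL_nw(x^*)\ge0$, and
\eqref{super} leaves two cases.

If $|x^*-y|<\sqrt p\,s_y$ for some $y\in Y$, put $r=\sqrt p\,s_y$ and $T=t_y$.
If $|x^*-x_0|<2r_*$, pick a label $y\in B_{r_*}(x_0)$ and put $r=3r_*$ and
$T=r_*$. In both cases $x^*\in B_r(y)$, $\eps\ll r=o(1)$, and $|\nabla w|\le CT$
on $B_{3r}(y)$. Moreover
\[
 T^{p-1}r^{d-1}\le C\ell^d=o(F).
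\]
In the first case this holds because $t_y^{p-1}s_y^{d-1}=t_y^{p-2}A/\delta$. In
the second it holds because $\gamma(d+p-2)>d$.

Let $M$ be as in Lemma \ref{le:one}. The maximality of $x^*$ gives
$M-v_n(x^*)\le CTr$. That lemma then yields
\[
 M-\sup_{B_{3r}(y)}g\le C\big(T^{p-1}r^{d-1}/F\big)^{1/(p-1)}=o(1),
\]
which proves \eqref{touch}. It follows that
\[
 \bar v(x_0)\le\sup_{B_a(x_0)}(g-U)\le g(x_0)+\Lip(g)^2/(4b).
\]
Letting $b\to\infty$, we obtain $\bar v\le g$ in $D$.

3. Suppose that $\varphi$ is smooth and that $\bar v-\varphi$ has a local
maximum at $x$, with $\nabla\varphi(x)\ne0$. Then
\begin{equation}\label{visc}
 \LL\varphi(x)\ge0\quad\text{if }x\notin\overline D\text{ or }\bar v(x)>g(x).
\end{equation}
This is the argument of \cite{BS}. We may assume that the maximum is strict.
Along a subsequence, $v_n-\varphi$ has local maxima at vertices $y_n\to x$ with
$v_n(y_n)\to\bar v(x)$. These vertices are eventually unlabeled. So
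$\LL_n\varphi(y_n)\ge0$, and Lemma \ref{le:cons} gives \eqref{visc}.

Let $x_1\in\partial D$, and let $B_r(x_0)\subset D$ be a small ball with $x_1$
on its boundary. For $r'<r$, put
\[
 \varphi(x)=\sup_{B_{2r}(x_0)}g+2r^N(\osc g)\big(r'^{-N}-|x-x_0|^{-N}\big).
\]
On the annulus $r'\le|x-x_0|\le2r$ we have $\varphi\ge g$. On its boundary we
have $\varphi\ge\bar v$, by step 2 and $\bar v\le\sup g$. By \eqref{hopf} and
\eqref{visc}, $\bar v\le\varphi$ in the annulus. Letting $r'\to r$ and then
$r\to0$ gives $\bar v(x_1)\le g(x_1)$. So $\bar v\le u_\infty$ on $\overline D$.

4. Outside $\overline D$ we follow Julin and Juutinen \cite{JJ}. The functions
\[
 v^\theta(x)=\sup_{x'}\big(\bar v(x')-|x-x'|^2/\theta\big)
\]
are Lipschitz and semiconvex, and decrease to $\bar v$ as $\theta\to0$. Fix an
open set whose closure misses $\overline D$. On this set, \eqref{visc} and the
uniform continuity of $\nabla\log\rho$ give, for small $\theta$,
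\begin{equation}\label{weak}
 \dv(\rho^2|\nabla v^\theta|^{p-2}\nabla v^\theta)
 \ge-o_\theta(1)|\nabla v^\theta|^{p-1}
\end{equation}
at all points of twice differentiability. At critical points both sides vanish,
as $p>2$. By semiconvexity, mollification and Fatou's lemma, \eqref{weak} also
holds in the sense of distributions.

Fix $a>0$. By step 3 and compactness, $\phi=(v^\theta-u_\infty-a)_+$ vanishes on
a fixed neighborhood of $\overline D$ for small $\theta$. Test \eqref{weak} and
the equation of $u_\infty$ with $\phi$, and subtract. We get
\[
 c\int|\nabla\phi|^p\le o_\theta(1)\Big(1+\int|\nabla\phi|^p\Big).
\]
Hence $\phi\to0$ in $L^p$. On small balls away from $\overline D$, weak solutions
of the inequality \eqref{weak} satisfy
$\sup_{B_r}(v^\theta-k)_+\le Cr^{-d/p}\|(v^\theta-k)_+\|_{L^p(B_{2r})}$
\cite{Ser}. With $k=a+\sup_{B_{2r}}u_\infty$ this gives $\bar v\le k$ on $B_r$.
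Letting $a,r\to0$ finishes the proof.
\end{proof}

For (ii) we place a positive singular profile at every label, and labels may
lie close together. We use the fact that sums of fundamental solutions are
$p$-superharmonic \cite{CZ}, in the form given by Brustad \cite{Bru}.

\begin{proof}[Proof of (ii)]
1. Put $\ell=F^{1/d}$ and $s_0=F^{1/(d-1)}$. Then \eqref{ell} holds and
$m\ell^d\le C$. With high probability $\Gamma_n$ is sparse. Indeed, the
probability that some ball of radius $\ell^{1+\nu}$ contains more than $k_0$
labels is at most $m(Cm\ell^{d+d\nu})^{k_0}\le C\ell^{d(\nu k_0-1)}\to0$. The
bound for balls of radius $2R$ follows from Chernoff's inequality and a
covering, as $J\gg\log(1/\ell)$.

If (ii) fails, there is a sequence of configurations with $\Gamma_n$ sparse,
satisfying Lemmas \ref{le:T} and \ref{le:cons}, along which
$\max|v_n-u|\to0$. We derive a contradiction.

Choose $x_0,x_1$ with $|x_0-x_1|<1/8$ and $u(x_0)<u(x_1)=\max u$. Let
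$O=\{r_1\le|x-x_0|\le1/4\}$ and $U=-a|x-x_0|^{-N}$. If $r_1$ and then $a>0$ are
small, $u-U$ is larger at $x_1$ than anywhere on $\partial O$. Take
$Y=\Gamma_n\cap O$ and $w=U+\Psi^+$. By \eqref{hopf} and sparseness, we can fix
$B$ so small that
\begin{equation}\label{slack}
 \LL U+c_+BN^+/J\le-c\quad\text{on }O.
\end{equation}
Let $\tau=\tau_n\to0$ so slowly that $\max|v_n-u|$, $\sup_O|\Psi^+|$ and the
modulus of continuity of $u-U$ at scale $\ell$ are all $o(\tau)$.

2. Join points of $Y$ at distance at most $4s_0$, and call the components
clusters. Since $s_0\ll\ell^{1+\nu}$, a cluster has at most $k_0$ points. Let
$K$ be a large constant, to be fixed below, and put
\[
 \lambda_0=\min\Big\{\frac12,\frac1{1+(p-2)Z^2}\Big\},\qquad
 \Theta(r)=\frac{(\eps/r)^{1/4}+(r/s_0)^{1/4}}5 .
\]
For each cluster take a smooth function $b(r,G)\in[0,1]$ that vanishes if
\[
 G\in[K^{-1-\lambda},K],\quad\text{or}\quad
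 \frac r{|y-y'|}\in[K^{-1},K^2]\text{ for some }y\ne y'\text{ in the cluster}.
\]
We require $b=1$ unless one of these conditions holds with the interval enlarged
by a factor $2$ at each end. We also require the derivatives of $b$ in $\log r$
and $\log G$ to be uniformly bounded. Define $G$ on $[\eps,2s_0]$ by
$G(2s_0)=\tau$ and
\[
 -\frac{rG'(r)}{G(r)}=\alpha(r):=\lambda_0+(\lambda-\lambda_0-\Theta(r))\,b(r,G(r)).
\]
As $\lambda\ge1$ and $\Theta\le1/2$, we have
$\lambda_0\le\alpha\le\lambda-\Theta$. The lower bound shows that
$\{r:b(r,G(r))<1\}$ has bounded measure for $dr/r$. Also $\int\Theta\,dr/r\le C$.
Thus $G(r)$ is comparable to $\tau(s_0/r)^\lambda$.

Let $\tilde\chi$ be a smooth cutoff, equal to $1$ on $[0,1/2]$ and to $0$ on
$[1,\infty)$. With the function $G$ of the cluster of $y$, set
\[
 \phi_y(x)=\int_{\max\{|x-y|,\eps\}}^\infty G(r)\tilde\chi(r/s_0)\,dr,\qquad
 \tilde w=w+\sum_{y\in Y}\phi_y .
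\]
We have $\phi_y\ge0$ and $s_0^\lambda=F^{1/(p-1)}$. For each fixed $C_1\ge2$,
$\int_{C_1\eps}^{s_0/2}r^{-\lambda}dr\ge cF^{-1/(p-1)}$. Hence
\begin{equation}\label{peak}
 \phi_y\ge c\tau\quad\text{on }B_{C_1\eps}(y).
\end{equation}

3. We claim that, if $K$ and then $C_1$ are large,
\begin{equation}\label{claim}
 \LL_n\tilde w(x)<0\quad\text{at all vertices }x\in O
 \text{ with }r:=\dist(x,Y)\ge C_1\eps .
\end{equation}
For $r\ge2s_0$ we have $\tilde w=w$ on $B_\eps(x)$, and the claim follows from
Lemmas \ref{le:cons} and \ref{le:cor} and \eqref{slack}. So let $r<2s_0$. Only one
cluster contributes to $\sum\phi_y$ on $B_\eps(x)$. In Lemma \ref{le:cor}, the
quantities $t$, $\vartheta$ and $Hs_0$ are bounded above and below independently
of $K$ and $C_1$.

Let $z$ be the vector that Lemma \ref{le:cons} assigns to $\tilde w$. We have
$\mathcal Q_zw\le C/s_0$. Points $y$ with $|x-y|\ge s_0/4$ contribute
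$\mathcal Q_z\phi_y=O(\tau/s_0)$. If $r'=|x-y|<s_0/4$, the eigenvalues of
$D^2\phi_y(x)$ are $\alpha(r')G(r')/r'$ and $-G(r')/r'$, the latter $d-1$ times.
So
\begin{equation}\label{dom}
 \mathcal Q_z\phi_y\le\frac{G(r')}{r'}
 \Big[\alpha(r')\big(1+(p-2)|z|^2\big)-(d-1)+C\big(\tfrac\eps{r'}\big)^{1/2}+Cr'\Big].
\end{equation}
Let $\Sigma$ be the sum of $\mathcal Q_z\phi_y$ over these nearby points. There
are at most $k_0$ of them, $G(r')/r'$ is decreasing, and $r'=o(\Theta(r'))$.
Since $\alpha\le\lambda-\Theta$, for large $C_1$ we deduce
\begin{equation}\label{good}
 |z|\le1+C(\eps/r)^{1/2}\ \text{ and }\ r<s_0/4
 \quad\Longrightarrow\quad\Sigma\le-\frac{\Theta(r)G(r)}{2r}.
\end{equation}

Suppose first that $G(r)\le1/K$. Then
$|\nabla\tilde w-\nabla U|\le c_1\vartheta t/8+k_0/K$ at $x$, and
$|D^2\tilde w|\le C/r$ on $B_\eps(x)$. For large $K$ and $C_1$, \eqref{dir}
gives $|z-e|\le c_1\vartheta$ and $|z|\le1+C(\eps/r)^{1/2}$. So $\Sigma\le0$,
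while $\mathcal Q_zw\le-c/s_0$ by Lemma \ref{le:cor}(b). As $\tau\to0$,
\eqref{claim} follows.

Suppose next that $G(r)>1/K$. Then $r/s_0\le C\tau^{1/\lambda}\to0$, so
$\Theta(r)G(r)/r\gg1/s_0$. It therefore suffices to prove the conclusion of
\eqref{good}. There are two cases.

\emph{Case A: $G(r)>K$, and no distance between two points of the cluster lies
in $[r/K,Kr]$.} Let $y$ be the point nearest to $x$. The gradients of the
$\phi_{y'}$ with $|y'-y|<r/K$ have positive components along $y-x$, and these
sum to at least $G(r)$. The remaining gradients sum to at most
$k_0(K-1)^{-\lambda_0}G(r)$ in norm, and $|\nabla w|\le2t$. For large $K$ we get
$|\nabla\tilde w(x)|\ge G(r)/2$. Since $|D^2\tilde w|\le CG(r)/r$ on $B_\eps(x)$,
\eqref{dir} shows that \eqref{good} applies.

\emph{Case B: $G(r)\le K$, or some such distance lies in $[r/K,Kr]$.} By the
choice of $b$, we have $\alpha=\lambda_0$ on $[r,Kr]$. Since $|z|\le Z$ and
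$d\ge3$, the bracket in \eqref{dom} is at most $-3/4$ for $r'\le Kr$ and $C_1$
large. The points with $r'>Kr$ contribute at most $Ck_0G(r)/(Kr)$, where $C$
depends only on $p,d,Z$. For large $K$ we obtain $\Sigma\le-G(r)/(2r)$. This
proves \eqref{claim}.

4. Let $M_0=\max_O(u-U)$. By sparseness, within distance $\ell$ of a maximum
point there is a vertex at distance more than $s_0$ from $Y$. At this vertex,
$v_n-\tilde w\ge M_0-o(\tau)$. Within $C_1\eps$ of $Y$, \eqref{peak} gives
$v_n-\tilde w\le M_0-c\tau+o(\tau)$. Within $\eps$ of $\partial O$ we have
$v_n-\tilde w\le M_0-c$. So the maximum of $v_n-\tilde w$ over $\Omega_n\cap O$
is attained at an unlabeled vertex $x$ with $N(x)\subset O$ and
$\dist(x,Y)\ge C_1\eps$. By monotonicity,
$0=\LL_nv_n(x)\le\LL_n\tilde w(x)$. This contradicts \eqref{claim}.
\end{proof}

\begin{remark}
Assume (G1), (G2) and $p<d$, and let $\eps^p/(n\eps^d)\ll\beta\ll\eps^p$. On
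the same graph and with the same labels, $v_n$ converges uniformly to
$u_\infty$, while $u_n$ approaches the constants in $TL^p$. The lowest labeling
rate thus depends on the discretization and not only on the limiting equation.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ZGL} X. Zhu, Z. Ghahramani, J. Lafferty, Semi-supervised learning
using Gaussian fields and harmonic functions, ICML, 2003.

\bibitem{NSZ} B. Nadler, N. Srebro, X. Zhou, Semi-supervised learning with the
graph Laplacian: the limit of infinite unlabelled data, NIPS, 2009.

\bibitem{ElA} A. El Alaoui, X. Cheng, A. Ramdas, M. J. Wainwright, M. I. Jordan,
Asymptotic behavior of $\ell_p$-based Laplacian regularization in
semi-supervised learning, COLT, 2016.

\bibitem{ST} D. Slep\v cev, M. Thorpe, Analysis of $p$-Laplacian regularization
in semisupervised learning, SIAM J. Math. Anal. 51 (2019).

\bibitem{MOS} J. J. Manfredi, A. M. Oberman, A. P. Sviridov, Nonlinear elliptic
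partial differential equations and $p$-harmonic functions on graphs,
Differential Integral Equations 28 (2015).

\bibitem{Cal} J. Calder, The game theoretic $p$-Laplacian and semi-supervised
learning with few labels, Nonlinearity 32 (2019); arXiv:1711.10144.

\bibitem{PS} Y. Peres, S. Sheffield, Tug-of-war with noise: a game-theoretic
view of the $p$-Laplacian, Duke Math. J. 145 (2008).

\bibitem{CST} J. Calder, D. Slep\v cev, M. Thorpe, Rates of convergence for
Laplacian semi-supervised learning with low labeling rates, Res. Math. Sci. 10
(2023); arXiv:2006.02765.

\bibitem{FCL} M. Flores, J. Calder, G. Lerman, Analysis and algorithms for
$\ell_p$-based semi-supervised learning on graphs, Appl. Comput. Harmon. Anal.
60 (2022); arXiv:1901.05031.

\bibitem{CD} J. Calder, N. Drenska, Consistency of semi-supervised learning,
stochastic tug-of-war games, and the $p$-Laplacian, arXiv:2401.07463.

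\bibitem{SB} K. Shi, M. Burger, Continuum limit of $p$-biharmonic equations on
graphs, arXiv:2404.19689.

\bibitem{CM} D. Cioranescu, F. Murat, A strange term coming from nowhere, in
Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.

\bibitem{AGL} R. Alicandro, M. S. Gelli, C. Leone, Variational analysis of
nonlocal Dirichlet problems in periodically perforated domains,
arXiv:2406.16040.

\bibitem{Fus} G. Fusco, Variational analysis of discrete Dirichlet problems in
periodically perforated domains, arXiv:2503.06723.

\bibitem{BF} G. C. Brusca, G. Fusco, Emergence of a convex strange term via
homogenization of non-local energies at the critical exponent,
arXiv:2609.11371.

\bibitem{GNP} P. V. Gordon, F. Nazarov, Y. Peres, A basic homogenization problem
for the $p$-Laplacian in $\mathbb R^d$ perforated along a sphere: $L^\infty$
estimates, arXiv:2205.07133.

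\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, Nonlinear Potential
Theory of Degenerate Elliptic Equations, Oxford University Press, 1993.

\bibitem{GS15} N. Garc\'ia Trillos, D. Slep\v cev, On the rate of convergence of
empirical measures in $\infty$-transportation distance, Canad. J. Math. 67
(2015).

\bibitem{CCS} M. Caroccia, A. Chambolle, D. Slep\v cev, Mumford--Shah
functionals on graphs and their asymptotics, Nonlinearity 33 (2020).

\bibitem{GS16} N. Garc\'ia Trillos, D. Slep\v cev, Continuum limit of total
variation on point clouds, Arch. Ration. Mech. Anal. 220 (2016).

\bibitem{Pon} A. C. Ponce, An estimate in the spirit of Poincar\'e's inequality,
J. Eur. Math. Soc. 6 (2004); and A new approach to Sobolev spaces and
connections to $\Gamma$-convergence, Calc. Var. Partial Differential Equations
19 (2004).

\bibitem{HW} D. Haussler, E. Welzl, $\epsilon$-nets and simplex range queries,
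Discrete Comput. Geom. 2 (1987).

\bibitem{Ev} L. C. Evans, The perturbed test function method for viscosity
solutions of nonlinear PDE, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential
Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{DKP} A. Di Castro, T. Kuusi, G. Palatucci, Local behavior of fractional
$p$-minimizers, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).

\bibitem{BS} G. Barles, P. E. Souganidis, Convergence of approximation schemes
for fully nonlinear second order equations, Asymptotic Anal. 4 (1991).

\bibitem{JJ} V. Julin, P. Juutinen, A new proof for the equivalence of weak and
viscosity solutions for the $p$-Laplace equation, Comm. Partial Differential
Equations 37 (2012).

\bibitem{Ser} J. Serrin, Local behavior of solutions of quasi-linear equations,
Acta Math. 111 (1964).

\bibitem{CZ} M. G. Crandall, J. Zhang, Another way to say harmonic, Trans. Amer.
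Math. Soc. 355 (2003).

\bibitem{Bru} K. K. Brustad, Superposition of $p$-superharmonic functions, Adv.
Calc. Var. 13 (2020).

\end{thebibliography}

\end{document}
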